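\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\pG{\partial\Gamma}
\newcommand\RG{\mathcal R(\Gamma,\mu)}
\newcommand\cM{\mathcal M}

\begin{document}
\title{Perron numbers and the types of harmonic measures on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which types occur for the orbit equivalence relation on the Gromov boundary of a nonelementary hyperbolic group equipped with a harmonic measure. For finite range random walks, type III$_\lambda$ with $0<\lambda<1$ occurs if and only if $1/\lambda$ is a Perron number. The answer is the same for superexponential tails, while under an exponential moment every $\lambda\in(0,1]$ occurs. Type III$_0$ is excluded by a finite first moment, but on every such group it is compatible with any given sublinear moment.
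\end{abstract}

\maketitle

\section*{Introduction}

A random walk on a nonelementary hyperbolic group $\Gamma$, driven by a nondegenerate probability measure $\mu$, converges to the Gromov boundary $\pG$. The law $\nu$ of the limit is the harmonic measure. The orbit equivalence relation of $\Gamma$ on $(\pG,\nu)$ is ergodic, amenable and of type III$_\lambda$ for some $\lambda\in[0,1]$. If $\lambda>0$, this number determines the relation up to isomorphism, and one would like to know what it can be.

The first computations, for free groups, are due to Ramagge and Robertson~\cite{rr} and Okayasu~\cite{o}. For an arbitrary finite range walk, Izumi, Neshveyev and Okayasu~\cite{ino} proved that the values $K(g^{-1},g^+)$ of the Martin kernel at attracting fixed points generate the ratio set, and deduced that $\lambda\ne0$. Bowen~\cite{b} excluded type III$_0$ for quasiconformal measures. It follows from the work of Gou\"ezel, Math\'eus and Maucourant~\cite{gmm} that a finite range walk can have $\lambda<1$ only on a virtually free group. None of these results says which numbers in $(0,1)$ appear. The corresponding question for general Poisson boundaries, including the case $\lambda=0$, is stated in~\cite[Problem~5.2]{ab}.

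We answer it in the setting of~\cite{ino}. A Perron number is a real algebraic integer $\beta>1$ whose other conjugates all have absolute value less than $\beta$. We show that the types of finite range walks on nonelementary hyperbolic groups are exactly III$_1$ and the types III$_{1/\beta}$ with $\beta$ a Perron number. For instance, $\lambda=2/3$, $1/\sqrt2$ and $1/e$ are impossible. We also locate the two places where the answer changes as the tails of $\mu$ get heavier. The list stays the same if all exponential moments are finite. If we ask only for some exponential moment, or only for the first moment, then the set of possible $\lambda$ is $(0,1]$. Under any sublinear moment condition it is $[0,1]$, and type III$_0$ appears on every nonelementary hyperbolic group. All our examples are symmetric. These results are collected in Theorem~\ref{Main}.

To obtain the arithmetic restriction we show that, after a continuous change of density, the harmonic measure takes algebraic values on clopen sets, and we apply Galois conjugation to these values. For the converse we prescribe the Green function on a free product. The product formula behind this goes back to the study of nearest neighbour walks, see~\cite{w,mm}. The requirement that $\mu$ has mass one then becomes a Diophantine problem, which we solve by a lattice point argument inspired by Lind's realization of Perron numbers as spectral radii~\cite{l}. The measure of type III$_0$ is an infinite convolution whose factors are rounded to coarser and coarser geometric progressions. Its type is computed much as for product measures, compare~\cite{cw}.

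\section{Preliminary}

We refer to~\cite{gh} for hyperbolic groups and to~\cite{k2,w} for random walks. Throughout, $\Gamma$ is a nonelementary hyperbolic group with a finite symmetric generating set $S$ and word length $|\cdot|$. The Gromov product $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$ is extended to $\Gamma\cup\pG$ by taking the supremum of the lower limits along approximating sequences. We fix $\delta\ge1$ such that geodesic triangles are $\delta$-thin and
$$(p|q)\ge\min\{(p|z),(z|q)\}-\delta\quad\text{for }p,q,z\in\Gamma\cup\pG.$$

Let $\mu$ be a probability measure on $\Gamma$ which is nondegenerate, that is, its support generates $\Gamma$ as a semigroup. The $\mu$-walk $\{x_n\}$ from $e$ converges a.s.\ to a point of $\pG$. The law $\nu$ of this point is $\mu$-stationary, quasi-invariant, ergodic, nonatomic and of full support. As $\Gamma$ is nonamenable, the Green function $G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y)$ is finite and tends to $0$ as $|x^{-1}y|\to\infty$. Put
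$$K(g,\omega)=\frac{dg\nu}{d\nu}(\omega),\quad\text{so that}\quad K(gh,\omega)=K(g,\omega)K(h,g^{-1}\omega).$$
Since $K(\cdot,\omega)$ is positive and harmonic,
\begin{equation}\label{eLow}
K(g,\omega)\ge G(g,e)/G(e,e).
\end{equation}
If $\mu$ has finite first moment, then $(\pG,\nu)$ is the Poisson boundary~\cite{k2}, and hence a.s.
\begin{equation}\label{eMartin}
K(g,\lim_nx_n)=\lim_n G(g,x_n)/G(e,x_n).
\end{equation}

We say that $\mu$ has an exponential moment if $\sum_g\mu(g)e^{c|g|}<\infty$ for some $c>0$, and superexponential tails if this holds for all $c>0$. In the latter case Gou\"ezel~\cite{g}, extending~\cite{a,ino}, proved the strong Ancona inequality: there are $C,c>0$ such that
$$\left|\frac{G(x,y)G(x',y')}{G(x',y)G(x,y')}-1\right|\le Ce^{-cn}$$
whenever the geodesic segments $[x,x']$ and $[y,y']$ are at distance $n\ge C$. Applying it with $x'=e$ and with $y'=e$, we see that the Na\"\i m kernel
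$$\Theta(x,y)=\frac{G(x,y)}{G(x,e)G(e,y)}$$
extends to a positive continuous function on $(\Gamma\cup\pG)^2$ with the diagonal of $\pG$ removed. So for superexponential tails $K$ has the continuous version
\begin{equation}\label{eNaim}
K(y,\omega)=G(y,e)\Theta(y,\omega).
\end{equation}

Let $\RG$ be the orbit equivalence relation on $(\pG,\nu)$. Its ratio set consists of the numbers $s\ge0$ such that, for every $\eps>0$ and every set $A$ of positive measure, there is $g\in\Gamma$ with $|K(g^{-1},\omega)-s|<\eps$ on a nonnull subset of $A\cap g^{-1}A$. Its nonzero elements form a closed subgroup of $(0,\infty)$. The relation is of type III$_1$ if this group is $(0,\infty)$, and of type III$_\lambda$, $0<\lambda<1$, if it is $\lambda^\Z$. It is of type III$_0$ if the group is trivial and there is no invariant $\sigma$-finite measure equivalent to $\nu$. A nontrivial Poisson boundary never has such a measure~\cite[Theorem~3.2.1]{k1}.

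Denote by $T(\nu)$ the group of $t\in\R$ for which there is a measurable function $b$ of modulus one such that
\begin{equation}\label{eCob}
K(g,\omega)^{it}=b(\omega)/b(g^{-1}\omega)\quad\text{for all $g$ and a.e. }\omega.
\end{equation}
It depends only on the measure class. We use two standard facts, see~\cite{s}. If $t\in T(\nu)$, then $s^{it}=1$ for all $s>0$ in the ratio set. If $\RG$ is of type III$_\lambda$ with $0<\lambda<1$, then $T(\nu)=\{t\mid\lambda^{it}=1\}$.

From now on $\{y_n\}$ denotes the walk from $e$ driven by $\check\mu(g)=\mu(g^{-1})$, and $\eta$ denotes a point of law $\nu$ independent of it. Thus $y_n^{-1}$ has law $\mu^{*n}$ and $y_n^{-1}\eta$ has law $\nu$. The second part of the next lemma is close in spirit to the criterion used in~\cite{b}.

\begin{lemma}\label{Ess}
{\rm(1)} Let $f$ be a bounded measurable function on $\pG$, and let $\eta'$ be independent of $\{y_n\}$, with law absolutely continuous with respect to $\nu$. Then $f(y_n^{-1}\eta)-f(y_n^{-1}\eta')\to0$ in probability.

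{\rm(2)} For $g\in\Gamma$ put
$$c_n(g)=\frac{K(g^{-1}y_n,\eta)}{K(y_n,\eta)}=K(g^{-1},\eta)\frac{K(y_n,g\eta)}{K(y_n,\eta)}.$$
If a compact set $I\subset(0,\infty)$ misses the ratio set, then $\PP(c_n(g)\in I)\to0$.
\end{lemma}

\begin{proof}
(1). Let $\hat f(x)=\int f(x\omega)\,d\nu(\omega)$. By martingale convergence, $\hat f(x_n)\to f(\lim_mx_m)$ a.s. The pair $(x_n,\lim_mx_m)$ has the same law as $(y_n^{-1},y_n^{-1}\eta)$, so $f(y_n^{-1}\eta)-\hat f(y_n^{-1})\to0$ in probability. By absolute continuity the same is true for $\eta'$.

(2). Given $s\in I$, choose a nonnull set $A$ and $\eps>0$ such that $|\log(K(\gamma^{-1},\omega)/s)|>2\eps$ for all $\gamma$ and a.e.\ $\omega\in A\cap\gamma^{-1}A$. By ergodicity, $\pG$ is covered up to a null set by countably many sets $hA'$, where $A'\subset A$ and $\log K(h^{-1},\cdot)$ varies by less than $\eps$ on $A'$. By the cocycle identity, these sets have the same property as $A$, with $\eps$ in place of $2\eps$.

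Since $I$ is compact, a common refinement of finitely many such covers gives a countable partition $\{A_j\}$ such that $K(\gamma^{-1},\omega)\notin I$ for a.e.\ $\omega\in A_j\cap\gamma^{-1}A_j$. Take $\omega=y_n^{-1}\eta$ and $\gamma=y_n^{-1}gy_n$. Then $K(\gamma^{-1},\omega)=c_n(g)$ and $\gamma\omega=y_n^{-1}g\eta$. By (1), the points $\omega$ and $\gamma\omega$ lie in the same $A_j$ with probability tending to one.
\end{proof}

\section{An arithmetic property of the ratio set}

\begin{theorem}\label{Nec}
Assume that $\mu$ has superexponential tails and $\RG$ is of type {\rm III}$_\lambda$, $0<\lambda<1$. Then $\Gamma$ is virtually free and $1/\lambda$ is a Perron number.
\end{theorem}

We keep these assumptions in the whole section. Put $t=2\pi/\log\lambda$, and let $b$ satisfy~\eqref{eCob}. The proof rests on two lemmas.

\begin{lemma}\label{Cont}
The function $b$ can be chosen continuous. Then \eqref{eCob} holds everywhere.
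\end{lemma}

\begin{proof}
Let $\eta'$ be an independent copy of $\eta$, and let $\xi=\lim_ny_n$. We have
$$\left(\frac{K(y_n,\eta)}{K(y_n,\eta')}\right)^{it}=\frac{b(\eta)}{b(\eta')}\cdot\frac{b(y_n^{-1}\eta')}{b(y_n^{-1}\eta)}.$$
By \eqref{eNaim} and Lemma~\ref{Ess}(1), in the limit we get $(\Theta(\xi,\eta)/\Theta(\xi,\eta'))^{it}=b(\eta)/b(\eta')$ a.s. So for almost every $\xi$ the function $b$ agrees a.e.\ with a constant multiple of $\Theta(\xi,\cdot)^{it}$, which is continuous off $\xi$. Take two different such points $\xi$. As $\nu$ has full support, the two continuous functions agree where both are defined.
\end{proof}

The next lemma is essentially contained in~\cite{gmm}. We include a short proof.

\begin{lemma}
The space $\pG$ is totally disconnected.
\end{lemma}

\begin{proof}
By \eqref{eNaim},
\begin{equation}\label{eVan}
K(g_n,\omega_n)\to0\quad\text{if $g_n$ and $\omega_n$ converge to distinct points of }\pG.
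\end{equation}
Suppose that a connected set $X\subset\pG$ contains two points $\xi\ne\xi'$. Let $g_n\to\xi$ along a geodesic ray from $e$. We may assume that $g_n^{-1}\to\zeta\in\pG$. The products $(g_n^{-1}|g_n^{-1}\xi)$ are bounded, so \eqref{eVan} gives $K(g_n,\xi)=K(g_n^{-1},g_n^{-1}\xi)^{-1}\to\infty$. It also gives $K(g_n,\xi')\to0$.

Hence for any $s>0$ and all large $n$ there is $\omega_n\in X$ with $K(g_n,\omega_n)=s$, and so $K(g_n^{-1},g_n^{-1}\omega_n)=1/s$. By \eqref{eVan} and compactness, $\omega_n\to\xi$ and $g_n^{-1}\omega_n\to\zeta$. Lemma~\ref{Cont} now gives $s^{it}=b(\xi)/b(\zeta)$ for every $s>0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Nec}]
A hyperbolic group with totally disconnected boundary is virtually free~\cite[Chapitre~7]{gh}. Fix a free subgroup of finite index and a basis of it, and identify $\pG$ with the space of infinite reduced words. Write $[w]$ for the cylinder defined by a reduced word $w$.

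On this space we can write $b=f^{it}$ with $f$ positive and continuous. The Radon--Nikodym cocycle $K_1$ of $\nu_1=f\nu$ is continuous and satisfies $K_1^{it}=1$. Thus $K_1(g,\cdot)$ is locally constant, with values in $\lambda^\Z$, for every $g\in\Gamma$. Choose $l\ge1$ such that $K_1(s^{-1},\omega)$ depends only on the first $l$ letters of $\omega$, for each letter $s$.

Consider the strongly connected graph whose vertices are the reduced words of length $l$. Each reduced word $sw$ of length $l+1$ is an edge from its initial subword of length $l$ to $w$. Define its weight $n(sw)\in\Z$ by $K_1(s^{-1},\cdot)=\lambda^{n(sw)}$ on $[w]$. Put $p_w=\nu_1[w]>0$. A reduced word $x$ of length at least $l$ describes a path, and if this path has total weight $n$ and ends at $w$, then
\begin{equation}\label{eCyl}
\nu_1[x]=\lambda^np_w.
\end{equation}
In particular $A(\lambda)p=p$, where $A(z)$ is the matrix with entry $z^{n(sw)}$ at the edge $sw$ and zeros elsewhere.

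A cycle of weight $n$ spells a cyclically reduced word $g$ with $\lambda^n=K(g^{-1},g^+)$, where $g^+=ggg\cdots$. By \eqref{eVan}, $\lambda^{nm}=K(g^{-m},g^+)\to0$ as $m\to\infty$. So all cycles have positive weight. Let $d(w)$ be the least weight of a path from a fixed vertex to $w$. Multiplying $f$ by $\lambda^{d(w)}$ on $[w]$ adds $d(w')-d(w)$ to the weight of an edge from $w'$ to $w$. We may therefore assume that all weights are nonnegative.

Now $A(0)$ is nilpotent, so $\det(1-A(z))$ is an integer polynomial with constant term $1$. It vanishes at $\lambda$, hence $1/\lambda$ is an algebraic integer. By the Perron--Frobenius theorem, $p$ spans the kernel of $1-A(\lambda)$. After rescaling $\nu_1$ we have $p_w\in\Q(\lambda)$, and then $\nu_1(U)\in\Q(\lambda)$ for all clopen $U$.

Let $\iota\colon\Q(\lambda)\to\mathbb C$ be an embedding with $|\iota\lambda|\le\lambda$. We have to show that $\iota\lambda=\lambda$. Coordinatewise,
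$$|\iota p|\le A(|\iota\lambda|)|\iota p|\le A(\lambda)|\iota p|.$$
Pairing with a positive left fixed vector of $A(\lambda)$ shows that both inequalities are equalities. No coordinate of $\iota p$ vanishes and some weight is positive, so $|\iota\lambda|=\lambda$. Moreover $|\iota p|=cp$ for some $c>0$.

By \eqref{eCyl}, $|\iota\nu_1[x]|=c\nu_1[x]$ for all words $x$ of length at least $l$. The cylinders of a given length inside $[w]$ partition $[w]$. By the equality case of the triangle inequality, the numbers $\iota\nu_1[x]$ for these cylinders all have the same argument as $\iota p_w$. Thus there is a locally constant function $\theta$ of modulus $c$ with
$$\iota\nu_1(U)=\int_U\theta\,d\nu_1\quad\text{for all clopen }U.$$
Write $\iota\lambda=\lambda^{1+is}$ with $s\in\R$. For $g\in\Gamma$ and a small clopen neighbourhood $U$ of $\omega$ we have $\nu_1(g^{-1}U)=K_1(g,\omega)\nu_1(U)$. Applying $\iota$ we get
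$$K_1(g,\omega)^{is}=\theta(g^{-1}\omega)/\theta(\omega).$$
Hence $s\in T(\nu)$, so that $\lambda^{is}=1$ and $\iota\lambda=\lambda$.
\end{proof}

\section{Random walks with a prescribed Green function}

In this section we prove the converse of Theorem~\ref{Nec}, and show that its tail assumption cannot be relaxed to an exponential moment.

\begin{theorem}\label{Suf}
Let $\beta$ be a Perron number. For some $m$ and $k$ there is a finitely supported symmetric nondegenerate probability measure $\mu$ on $\Gamma=(\Z/2\Z)^m*\mathbb F_{k-1}$ such that $\RG$ is of type {\rm III}$_{1/\beta}$.
\end{theorem}

Let $H$ be a nontrivial finite group or $\Z$, let $k\ge2$, and put $\Gamma=H*\mathbb F_{k-1}$. Denote the free generators by $t_2,\dots,t_k$, and set $t_1=e$ and
$$B=\{ht_i\mid h\in H,\ 1\le i\le k\}.$$
We call the left translates of $B$ blocks. A point $x\in\Gamma$ lies in the $k$ blocks $xt_i^{-1}B$. Joining each point to the blocks containing it, we get a tree, namely the Bass--Serre tree of the graph of groups with two vertex groups $\{e\}$ and $H$ and $k$ edges.

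An $H$-invariant matrix on $B$ can be translated to every block. Given such a matrix $E$, put
$$\Phi(x,z)=E(z_0,z_1)E(z_1,z_2)\cdots E(z_{r-1},z_r),$$
where $x=z_0,\dots,z_r=z$ are the points of $\Gamma$ on the path from $x$ to $z$ in the tree. In particular, $\Phi(x,x)=1$.

\begin{lemma}\label{Block}
Let $\hat E$ be a symmetric $H$-invariant matrix on $B$ with positive entries and finite row sums, such that $\hat E^2\le\hat E/4$ entrywise. Let $E$ be its off-diagonal part. Assume that there are real numbers $v_1,\dots,v_k$ such that the function $v(ht_i)=v_i$ satisfies
\begin{equation}\label{eMass}
v+Ev=1,\qquad v_1+\dots+v_k=k-1.
\end{equation}
Then there is a symmetric nondegenerate probability measure $\mu$ on $B^{-1}B\setminus\{e\}$ such that $\mu(x^{-1}y)\le2E(x,y)$ for $x,y\in B$ and $G$ is a multiple of $\Phi$.

Assume in addition that $\mu$ has finite first moment, that the entries of $\hat E$ lie in $\lambda^\Z$, $0<\lambda<1$, and that two of the numbers $E(e,ht_2)$, $h\in H$, have ratio $\lambda$. Then $\RG$ is of type {\rm III}$_\lambda$.
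\end{lemma}

\begin{proof}
Since $E^j\le4^{1-j}\hat E$ for $j\ge1$, the series $R=\sum_{j\ge0}(-E)^j$ defines the inverse of $1+E$ on $\ell^\infty(B)$, and $\frac23E\le-R\le\frac43E$ off the diagonal. From $R(1+E)=1$ we then get $R(x,x)\ge1$. Let $L$ be the symmetric $\Gamma$-invariant matrix on $\Gamma$ obtained by summing the copies of $R$ over all blocks and subtracting $k-1$ times the identity.

By \eqref{eMass}, $R1=v$, so the row sums of $L$ are $\sum_iv_i-(k-1)=0$. Also $c=L(e,e)\ge1$. Hence $\mu(g)=-L(e,g)/c$, $g\ne e$, is a symmetric probability measure with support $B^{-1}B\setminus\{e\}$, and it satisfies the stated bound.

Fix $x,z\in\Gamma$ and a block $B'\ni x$. Let $z'$ be the point of $B'$ closest to $z$ in the tree. Then $\Phi(y,z)=(1+E)(y,z')\Phi(z',z)$ for $y\in B'$. So $\sum_{y\in B'}R(x,y)\Phi(y,z)$ equals $\Phi(x,z)$ if $z'=x$, and vanishes otherwise. We have $z'=x$ for $k-1$ of the blocks containing $x$ if $z\ne x$, and for all $k$ of them if $z=x$. Therefore $L\Phi$ is the identity matrix, and $c\Phi(\cdot,z)-G(\cdot,z)$ is harmonic.

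The inequality $\hat E(x,y)^2\le\hat E(x,x)/4$ shows that all entries of $\hat E$ are at most $1/4$. As the rows are summable, $\Phi(\cdot,z)$ vanishes at infinity. By the maximum principle, $G=c\Phi$.

Under the additional assumptions, \eqref{eMartin} shows that $K$ takes values in $\lambda^\Z$. It remains to check that $E(e,g)$ is in the ratio set for $g=ht_2$. Let $\Gamma_i$ be the set of $x\ne e$ such that the path from $e$ to $x$ starts with the block $t_i^{-1}B$. For $x\in\Gamma_1$ and $y\in\Gamma_2$ we have
$$\Phi(y,gx)=\Phi(y,e)E(e,g)\Phi(e,x)=E(e,g)\Phi(y,x).$$
The sets $\Gamma_1$ and $\Gamma_2$ contain all reduced words beginning with $t_2$ and with $t_2^{-1}$, respectively. Realize $\eta$ as the limit of a walk $\{x_j\}$ independent of $\{y_n\}$. As $\nu$ has full support, with positive probability $x_j\in\Gamma_1$ and $y_n\in\Gamma_2$ for all large $j$ and $n$. On this event $c_n(g)=E(e,g)$ for large $n$, by \eqref{eMartin}. Now apply Lemma~\ref{Ess}(2) to $I=\{E(e,g)\}$.
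\end{proof}

\begin{proof}[Proof of Theorem~\ref{Suf}]
Let $\lambda=1/\beta$ and let $d$ be the degree of $\beta$. The algebra $V=\Q(\beta)\otimes_\Q\R$ is a product of copies of $\R$ and $\mathbb C$. We let the first coordinate correspond to the given embedding of $\Q(\beta)$, and use the maximum norm. The ideal $\mathfrak a=(\beta-1)\Z[\beta]$ is a lattice in $V$ with basis $\beta-1,\dots,\beta^d-1$. Let $\Delta\subset V$ be the simplex with vertices $1,\beta,\dots,\beta^d$, let $x$ be its barycentre, and let $x'>0$ be the first coordinate of $x$. If $N$ is a positive integer, $A\in N+\mathfrak a$ and $A/N$ is interior to $\Delta$, then
\begin{equation}\label{eDigits}
A=\sum_{j=0}^dc_j\beta^j\quad\text{with positive integers $c_j$ such that }\sum_{j=0}^dc_j=N.
\end{equation}
We shall also use the following identity, valid over any commutative ring. If $v,w,y$ are column vectors and $w^Tv=1$, then
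\begin{equation}\label{eSym}
Z=yw^T+wy^T-(y^Tv)ww^T\quad\text{is symmetric and}\quad Zv=y.
\end{equation}

For each $s_0>0$ there is a sequence of pairs $(n,N)$, with $N=2^m\to\infty$, along which the real numbers $\beta^n/N$ converge to some $s\in[s_0,\beta s_0]$. Since $\beta$ is a Perron number,
\begin{equation}\label{ePerron}
\beta^n/N\to(s,0,\dots,0)\quad\text{in }V.
\end{equation}
Take $s_0$ large, and let $k$ be an even integer with $|k-\sqrt{s/x'}|\le1$. Below, the constants in the $O$-terms depend only on $\beta$.

Choose signs $\eps_1,\dots,\eps_k$ with sum zero and $\eps_1=\eps_2$. If $q$ is a large enough positive integer in $\mathfrak a$, we can find $v_i\in q^{-1}\Z[\beta]$ within $k^{-3}$ of $1-1/k+\eps_i(0,k,\dots,k)$ such that
$$v_2-v_1=1/q,\qquad v_1+\dots+v_k=k-1.$$
Indeed, approximate closely for $i\ne2,k$, and let these two equations define $v_2$ and $v_k$. Put $u_i=1-v_i$. We claim that for $(n,N)$ far along our sequence there is a symmetric matrix $A$ such that
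\begin{equation}\label{eDio}
Av=\beta^nu+v,\qquad A_{ij}\in N+\mathfrak a,\qquad A_{ij}/N\in\operatorname{int}\Delta.
\end{equation}

First we satisfy the first two conditions. Writing $A_{ij}=N+Z_{ij}$, we need $Z(qv)=y$, where
$$y_i=(\beta^n-1)qu_i+q(1-N(k-1))\in\mathfrak a.$$
Formula \eqref{eSym}, applied to $qv$ and $w=(-1,1,0,\dots,0)^T$, gives a solution $Z$ with entries in $\mathfrak a$.

Next we find a solution over $V$ of the form $A'_{ij}=N(x+Z'_{ij})$. Here we need $Z'v=y'$, where
$$y'_i=(\beta^nu_i+v_i)/N-(k-1)x.$$
We use \eqref{eSym} with $w_i=1/(kv_i)$, and estimate for large $N$ by means of \eqref{ePerron}. In the first coordinate $v_i$ is close to $1$ and $su_i=x'k+O(1)$, so $y_i'=O(1)$. In every other coordinate $k/2\le|v_i|\le2k$ and $y'_i=O(k)$. In both cases $Z'_{ij}=O(1/k)$. So if $s_0$ is large, the points $A'_{ij}/N$ lie in a fixed compact subset of the interior of $\Delta$.

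The two solutions differ by an element of the kernel of $Z\mapsto Zv$ on symmetric matrices over $V$. This kernel is a rational subspace which does not depend on $(n,N)$, so the matrices with entries in $\mathfrak a$ form a cocompact lattice in it. Adding an element of this lattice to the first solution, we bring it within a distance of $A'$ that is bounded independently of $N$. For large $N$ this gives \eqref{eDio}.

Let $H=(\Z/2\Z)^m$, a group of order $N$. By \eqref{eDigits} there are surjective maps $b_{ij}=b_{ji}\colon H\to\{0,\dots,d\}$ with $A_{ij}=\sum_h\beta^{b_{ij}(h)}$ and $b_{ii}(e)=0$. Put
$$\hat E(ht_i,h't_j)=\lambda^{n-b_{ij}(h^{-1}h')}.$$
This matrix is symmetric, because every element of $H$ is its own inverse. We now regard $u_i$ and $v_i$ as real numbers. By \eqref{eDio}, $Ev=\lambda^n(Av-v)=u$, which gives \eqref{eMass}. Moreover $\hat E^2\le kN\lambda^n\beta^{2d}\hat E$, and $kN\lambda^n$ is close to $k/s=O(1/k)$. Thus $\hat E^2\le\hat E/4$ if $s_0$ is large. Since $b_{12}$ takes the values $0$ and $1$, Lemma~\ref{Block} completes the proof.
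\end{proof}

With infinite blocks the arithmetic restriction disappears.

\begin{proposition}\label{Exp}
For every $\lambda\in(0,1)$ there is a symmetric nondegenerate probability measure $\mu$ with an exponential moment on some free group $\Gamma=\mathbb F_k$ such that $\RG$ is of type {\rm III}$_\lambda$.
\end{proposition}

\begin{proof}
Put $\beta=1/\lambda$, $w(n)=e^{-|n|/M}(|n|+M)^{-2}$ for $n\in\Z$, and $W=\sum_{n\ge2}w(n)$. Fix $M$ so large that $\sum_{j>n}w(j)\ge\beta w(n)$ for all $n\ge0$ and $(\beta-1)W\ge2w(0)$. Note that $w*w\le Cw$ for some $C$.

Given $k$, define $\eps$ by $\beta\eps W=1/(2k(k-1))$, and let $a(n)$ be the largest element of $\lambda^\Z$ not exceeding $\eps w(n)$. Then $a(n)\le\sum_{j>n}a(j)$ for $n\ge0$. So, by the greedy algorithm, the sums $\sum_{n\ge2}q(n)$ with $q(n)\in\{a(n),\beta^2a(n)\}$ fill an interval. This interval contains $[\eps W,\beta\eps W]$. Put $q(0)=a(0)$ and $q(1)=\lambda a(0)$. By the choice of $M$ we can select $q(n)$, $n\ge2$, so that
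$$(k-1)q(0)+2k\sum_{n\ge1}q(n)=\frac1{k-1}.$$
Take $H=\Z$ and $\hat E(ht_i,h't_j)=q(|h-h'|)$. The row sums of $E$ equal $1/(k-1)$, so \eqref{eMass} holds with $v_i=1-1/k$. As $q$ is comparable to $\eps w$ uniformly in $k$, we have $\hat E^2\le C'k\eps\hat E\le\hat E/4$ for large $k$. Lemma~\ref{Block} gives the result.
\end{proof}

\section{Random walks with finite first moment}

To describe the range between the exponential and the first moment we also need the following fact. An average bound on the Na\"\i m kernel takes the place of Ancona's inequality.

\begin{proposition}\label{First}
If $\mu$ has finite first moment, then the ratio set meets $(0,1/2]$.
\end{proposition}

\begin{proof}
Put $\Theta_n(\omega)=K(y_n,\omega)/G(y_n,e)$. By \eqref{eLow}, $\Theta_n\ge1/G(e,e)$. We first find $M$ such that the set
$$\mathcal N=\{n\mid\PP(\Theta_n(\eta)>M)\le1/5\}$$
is infinite. Since $\nu$ has no atoms, there is $D$ such that $\nu\{\omega\mid(y|\omega)>D\}\le1/30$ for all $y\in\Gamma$. By the moment assumption there is $C$ such that $\PP(|y_n|>CN)\le1/30$ for $n\le N$. As $\sum_n\PP(y_n=y)=G(y,e)$, we have
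$$\sum_{n=1}^N\EE\big[\Theta_n(\eta);\ |y_n|\le CN,\ (y_n|\eta)\le D\big]\le\sum_{|y|\le CN}\nu\{\omega\mid(y|y\omega)\le D\}.$$
If $(y|y\omega)\le D$, then $y^{-1}$ lies within a bounded distance of a geodesic ray from $e$ to $\omega$. So the right hand side is $O(N)$. By Markov's inequality, for large $M$ the average of $\PP(\Theta_n(\eta)>M)$ over $1\le n\le N$ is at most $1/10$ for every $N$. Hence $\mathcal N$ is infinite.

Let $g$ have law $\mu^{*m}$ and be independent of $\eta$ and $\{y_n\}$. Then $g^{-1}$ has the law of $y_m$, and $G(y_m,e)\to0$ a.s. So we can fix $m\in\mathcal N$ such that $K(g^{-1},\eta)\le1/(2MG(e,e))$ with probability at least $3/5$. The point $g\eta$ has law $\nu$. Therefore, for each $n\in\mathcal N$, with probability at least $1/5$ this bound holds together with $\Theta_n(\eta)\le M$ and $\Theta_n(g\eta)\le M$. On that event
$$\frac{G(e,g)}{MG(e,e)^2}\le c_n(g)=K(g^{-1},\eta)\frac{\Theta_n(g\eta)}{\Theta_n(\eta)}\le\frac12.$$
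If the ratio set missed $(0,1/2]$, then Lemma~\ref{Ess}(2), applied to each value of $g$, would show that the probability of these inequalities tends to zero.
\end{proof}

\section{A harmonic measure of type III$_0$}

\begin{theorem}\label{Zero}
Let $\Gamma$ be a nonelementary hyperbolic group, and let $\varphi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\varphi(t)/t\to0$ as $t\to\infty$. There is a symmetric nondegenerate probability measure $\mu$ on $\Gamma$ with $\sum_g\mu(g)\varphi(|g|)<\infty$ such that $(\pG,\nu)$ is the Poisson boundary and $\RG$ is of type {\rm III}$_0$.
\end{theorem}

Passing to the least concave majorant, we assume that $\varphi$ is concave, hence subadditive. The maximal finite normal subgroup of $\Gamma$ acts trivially on $\pG$. Lifting a measure from the quotient uniformly along the fibres changes neither the harmonic measure nor the Poisson boundary, so we assume that this subgroup is trivial. Then $\Gamma$ contains a quasi-isometrically embedded free subgroup $F=\langle a,b\rangle$ of rank two which is hyperbolically embedded~\cite[Theorem~1]{ms}, and hence almost malnormal~\cite{dgo}. As $F$ is torsion-free, $F\cap gFg^{-1}=\{e\}$ for $g\notin F$.

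We first construct short words whose position can be read off from a product containing them.

\begin{lemma}\label{Marker}
There is $C$ with the following property. For every integer $J\ge2$ and every probability measure $\pi$ on $\Gamma$ there are a symmetric set $\cM\subset\Gamma$ of $2J$ elements of length at most $C\log J$, and a Borel map $\Delta\colon(\Gamma\cup\pG)\setminus\{e\}\to\Gamma\times\cM$, such that for every $z\in\Gamma\cup\pG$
$$\PP\big(gmz\ne e,\ \Delta(gmz)=(g,m)\big)\ge1-\pi\{|g|>J\}-2/J.$$
Here $g$ has law $\pi$, and $m$ is independent of $g$ and uniform on $\cM$.
\end{lemma}

\begin{proof}
Put $r=C_1\log J$ and $l=\lceil C_2\log J\rceil$, where first $C_1$ and then $C_2$ are chosen large. Let $\cM$ consist of $J$ independent uniformly random positive words of length $3l$ in $a,b$, and their inverses. They satisfy $|m|>4r$. With probability at least $3/4$, these $2J$ words have distinct prefixes of length $\lceil2\log_2J\rceil+2$. A quasi-isometric embedding distorts Gromov products at most affinely, so in that case
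\begin{equation}\label{eSep}
(m|m')\le r-\delta\quad\text{for distinct }m,m'\in\cM.
\end{equation}

Put $W_s(p)=\{u\in\Gamma\mid(u|p)\ge|u|-s\}$. Among the pairs $(u,m')\in\Gamma\times\cM$ with $u,um'\in W_{2r}(p)$ and $|u|<|um'|$, let $\Delta(p)$ be one with least $|um'|$. Break ties by a fixed enumeration, and use a fixed value if there is no such pair.

Assume \eqref{eSep}. For each $p$, at most one $m\in\cM$ has $(m|p)>r$. So with probability at least $1-1/J$ we have $(g^{-1}|m)\le r$ and $(m^{-1}|z)\le r$. Then $|gm|>|g|+2r$. If $z\in\Gamma$, the products $(m|mz)$ and $(m^{-1}|m^{-1}g^{-1})$ exceed $3r$. By hyperbolicity, $(g^{-1}|mz)$ and $(m^{-1}g^{-1}|z)$ are then at most $r+\delta$, so that $g,gm\in W_{2r}(gmz)$. The same follows for $z\in\pG$ by approximation. In particular $gmz\ne e$. If now $\Delta(gmz)=(u,m')\ne(g,m)$, then $|u|<|um'|\le|gm|$, and therefore
\begin{equation}\label{eFalse}
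u,um'\in W_{3r}(gm),\qquad(u,m')\ne(g,m),\ (gm,m^{-1}).
\end{equation}

Fix $g$ with $|g|\le J$, and let $m$ be a specified one of the $2J$ random words. It suffices to show that a pair as in \eqref{eFalse} exists with probability at most $1/(2J)$ over the choice of $\cM$. Indeed, by Markov's inequality some $\cM$ will then satisfy \eqref{eSep} and admit such a pair only for a set of $(g,m)$, $|g|\le J$, of probability at most $1/J$. By symmetry we may take $m$ positive.

Let $m_i$ be the prefix of $m$ of length $i$. By thinness of triangles and stability of quasi-geodesics,
$$W_{3r}(gm)\subset\{gm_i\alpha\mid0\le i\le3l,\ \alpha\in A\},$$
where $A$ is the neighbourhood of radius $3r+O(1)$ of a segment $[g^{-1},e]$. It has at most $J^{C_3}$ elements, with $C_3$ independent of $C_2$. So \eqref{eFalse} gives an equation $m_i\alpha m'=m_j\alpha'$ with $\alpha,\alpha'\in A$. Fix $i,j,\alpha,\alpha'$. If $m'$ is one of the words independent of $m$, the equation has probability at most $2^{-3l}$. Otherwise, after exchanging $u$ and $um'$ if necessary, we have
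$$m_i\alpha m=m_j\alpha',\qquad m_i\alpha\ne e.$$
If $\alpha\notin F$, this has at most one solution $m$, since two solutions $m,\tilde m$ give $\alpha m\tilde m^{-1}\alpha^{-1}\in F$.

Let $\alpha\in F$, so that $\alpha'\in F$. Cut $m$ into three words $m^-m^0m^+$ of length $l$. Except with probability $2^{1-l}$, neither $m^-$ in $\alpha m^-$ nor $m^+$ in $m^+\alpha'^{-1}$ is cancelled completely. Then $m^0$ survives in the reduced form of $\alpha m\alpha'^{-1}=m_i^{-1}m_j$. Hence $i<j$, and $m^0$ occurs in $m$ right after the prefix $m_i\alpha m^-\ne m^-$. Such a second occurrence has probability at most $2l\,2^{-l}$.

Altogether the probability is at most $2J(3l+1)^2J^{2C_3}(2l+2)2^{-l}$. This is below $1/(2J)$ when $C_2$ is large.
\end{proof}

We now define symmetric probability measures $\pi_k$ of full support, numbers $\gamma_k>0$, and powers of two $L_k\le k+1$. Given these, let $\tilde\pi_k(g)$ be the least element of $\gamma_ke^{L_k\Z}$ which is not smaller than $\pi_k(g)$. Put
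$$Z_k=\tilde\pi_k(\Gamma)\in[1,e^{L_k}],\qquad\pi_k'=\tilde\pi_k/Z_k,\qquad\tau_k=\pi_0*\dots*\pi_k.$$
To start, let $\mu_0$ be uniform on $S$, and set $\pi_0=\sum_{j\ge0}2^{-j-1}\mu_0^{*j}$, $\gamma_0=L_0=1$ and $u_0=1/2$.

Let $k\ge1$. Choose $X\in(\gamma_{k-1}/Z_{k-1})e^{L_{k-1}\Z}$ with $k^3+2k+3\le\log X\le k^3+3k+3$. Then choose an integer $J_k$ such that
$$p_k=1-2J_k/X\in[e^{-2k-2},2e^{-2k-2}].$$
Apply Lemma~\ref{Marker} to $J_k$ and $(\delta_e+\pi'_{k-1}+\tau_{k-1})/3$. This gives a set $\cM_k$ of elements of length at most $Ck^3$ and a map $\Delta_k$. Let $\sigma_k$ be uniform on $\cM_k$. Define $\pi_k$ as the law of
$$a_k=m_0g_1m_1\cdots g_Nm_N,$$
where $\PP(N=j)=p_k(1-p_k)^j$ for $j\ge0$, the $m_i$ have law $\sigma_k$, the $g_i$ have law $\pi'_{k-1}$, and all are independent. Let $w_k$ be the probability of the sequence $(m_0,g_1,\dots,m_N)$ that actually occurs. By the choice of $X$,
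\begin{equation}\label{eW}
w_k=\frac{p_k}{2J_k}\prod_{i=1}^N\frac{\pi'_{k-1}(g_i)}X\in\frac{p_k}{2J_k}e^{L_{k-1}\Z}.
\end{equation}
Let $\ell_k$ be the first moment of $\pi_k$, and put
$$s_k=e^{-k^3/2},\quad\gamma_k=\frac{e^{s_k}p_k}{2J_k},\quad q_k=\frac{1-p_k}{Z_{k-1}},\quad v_k=\frac{u_{k-1}}{q_k},\quad u_k=v_kp_k.$$
Finally, let $L_k=2L_{k-1}$ if
\begin{equation}\label{eDouble}
2L_{k-1}\le k\quad\text{and}\quad e^{2L_{k-1}}u_k\varphi(\ell_k)\le1/L_{k-1},
\end{equation}
and let $L_k=L_{k-1}$ otherwise. This completes the definition.

We have $q_k\ge e^{-k}/2$ and $p_k/q_k\le e^{-k}$. Hence $u_k\le e^{-k(k+1)/2}$ and $\sum_kk^3v_k<\infty$. By Minkowski's inequality, the $L^2$-norms $\rho_k$ of $|a_k|$ satisfy $\rho_k\le(2/p_k)(Ck^3+e^{k/2}\rho_{k-1})$. So the second moments of $\pi_k$, $\pi'_k$ and $\tau_k$ are at most $e^{O(k^2)}$.

Take $a_0,a_1,\dots$ independent, with $a_0$ of law $\pi_0$, and put $z_k=a_0\cdots a_k$.

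\begin{lemma}\label{Decode}
With probability at least $1-e^{-k^3/2+O(k^2)}$, both $\pi_k(a_k)$ and $\tau_k(z_k)/\tau_{k-1}(z_{k-1})$ lie in $[w_k,e^{s_k}w_k]$.
\end{lemma}

\begin{proof}
Apply $\Delta_k$ to $z_k$, divide on the left by the product of the resulting pair, and repeat until $e$ is reached. Given $N$, each of the pairs $(z_{k-1},m_0)$ and $(g_i,m_i)$ is independent of the factors following it. By Lemma~\ref{Marker} and the moment bounds, each is read incorrectly from the corresponding product with probability at most $e^{-k^3+O(k^2)}$. As $\EE(N+1)=1/p_k$, we recover $(z_{k-1},m_0,g_1,\dots,m_N)$ from $z_k$ with error probability $\eps\le e^{-k^3+O(k^2)}$. In the same way we recover $(m_0,g_1,\dots,m_N)$ from $a_k$.

Now let $U$ be any discrete random variable which can be recovered from a function $Y$ of $U$ with error probability $\eps$. Write $P_U$ and $P_Y$ for the laws, so that $P_Y(Y)\ge P_U(U)$. If a correctly recovered value $u$ has image $y$ with $P_Y(y)>e^sP_U(u)$, then the other preimages of $y$ have mass at least $sP_U(u)$, and they are all recovered incorrectly. Distinct such $u$ have distinct images. Hence $P_Y(Y)>e^sP_U(U)$ with probability at most $\eps+\eps/s$. Take $s=s_k$.
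\end{proof}

\begin{lemma}\label{Cost}
We have $L_k\to\infty$ and $\sum_ku_k\sum_g(\tilde\pi_k-\pi_k)(g)\varphi(|g|)<\infty$.
\end{lemma}

\begin{proof}
Put $D_k=\sum_g(\tilde\pi_k-\pi_k)(g)(1+|g|)$. Suppose $L_k=L_{k-1}$. Then $e^{s_k}w_k\in\gamma_ke^{L_k\Z}$ by \eqref{eW}. So $\tilde\pi_k(a_k)/\pi_k(a_k)\le e^{s_k}$ on the event of Lemma~\ref{Decode}. Elsewhere this ratio is at most $e^k$. The Cauchy--Schwarz inequality gives $D_k\le e^{-k^3/4+O(k^2)}$, so these indices contribute a finite sum.

If $L_k=2L_{k-1}$, then by concavity and \eqref{eDouble} the $k$-th term is at most $e^{L_k}u_k\varphi(\ell_k)\le1/L_{k-1}$. These terms add up to at most $2$.

From the definition of $a_k$ we get $p_k\ell_k\le Ck^3+q_k(\ell_{k-1}+D_{k-1})$, whence
$$u_k\ell_k\le u_{k-1}\ell_{k-1}+Ck^3v_k+D_{k-1}.$$
If $L_k$ were eventually constant, $u_k\ell_k$ would be bounded by some $A$. Then $u_k\varphi(\ell_k)\le u_k\varphi(A/u_k)\to0$, and \eqref{eDouble} would hold for large $k$, a contradiction.
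\end{proof}

\begin{proof}[Proof of Theorem~\ref{Zero}]
Consider the following Markov chain on $\Gamma\times\{0,1,2,\dots\}$. We call the second coordinate the level. From $(x,0)$ the chain goes with equal probabilities to $(x,1)$ or to $(xs,0)$, where $s$ has law $\mu_0$. From $(x,k)$ with $k\ge1$ it draws $m$ of law $\sigma_k$ and goes
\begin{itemize}
\item to $(xm,k+1)$ with probability $p_k$;
\item to $(xm,k-1)$ with probability $q_k$;
\item to $(xmg,k)$ with probability $q_k(\tilde\pi_{k-1}-\pi_{k-1})(g)$, for each $g\in\Gamma$.
\end{itemize}
These probabilities add up to $p_k+q_kZ_{k-1}=1$. The level is a positive recurrent birth and death chain, and $v_k$ is the expected number of its visits to $k$ between two visits to $0$. Observed at level $0$, the chain is a random walk on $\Gamma$. Let $\mu$ be its step distribution.

As $\mu\ge\mu_0/2$, this measure is nondegenerate. By subadditivity and Lemma~\ref{Cost},
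$$\sum_g\mu(g)\varphi(|g|)\le\varphi(1)+\sum_{k\ge1}v_k\varphi(Ck^3)+\sum_{k\ge0}u_k\sum_g(\tilde\pi_k-\pi_k)(g)\varphi(|g|)<\infty.$$
An excursion through the levels $0,k_1,\dots,k_n,0$ contributes to $\mu$ a multiple of $\sigma_{k_1}*\kappa_1*\sigma_{k_2}*\dots*\kappa_{n-1}*\sigma_{k_n}$. Here $\kappa_i=\tilde\pi_{k_i-1}-\pi_{k_i-1}$ if $k_{i+1}=k_i$, and $\kappa_i=\delta_e$ otherwise. All factors are symmetric. The reversed excursion has the same coefficient, because each edge between levels is crossed equally often in both directions. Hence $\mu$ is symmetric.

The increment between an arrival at level $k$ and the next visit to level $k+1$ has law $\pi_k$. This is clear for $k=0$. For $k\ge1$, after drawing $m$ the chain either goes up or, with probability $1-p_k$, comes back to level $k$. By induction, the further increment in the latter case has law $q_k(\pi_{k-1}+\tilde\pi_{k-1}-\pi_{k-1})/(1-p_k)=\pi'_{k-1}$, as required. So we may take $z_k$ to be the position at the first visit to level $k+1$.

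Let $\PP_g$ be the law of the chain started at $(g,0)$, and let $\omega\in\pG$ be the limit of its positions at level $0$. By the Markov property $\omega=z_km\omega'$, where $z_k$, $m$ and $\omega'$ are independent and $m$ has law $\sigma_{k+1}$. Let $\zeta_k$ be the first component of $\Delta_{k+1}$. By Lemma~\ref{Marker} and the Borel--Cantelli lemma, $\PP_e$-a.s.
\begin{equation}\label{eRead}
z_k=\zeta_k(\omega)\quad\text{for all large }k.
\end{equation}
Let $\mathcal F_k$ be the $\sigma$-algebra generated by the path from its first visit to level $k+1$ onwards. On $\mathcal F_k$ the measure $\PP_g$ has density $\tau_k(g^{-1}z_k)/\tau_k(z_k)$ with respect to $\PP_e$. In particular \eqref{eRead} holds $\PP_g$-a.s. It follows that, for a.e.\ $\omega$, we have $\zeta_k(g\omega)=g\zeta_k(\omega)$ for all large $k$. The densities form a reverse martingale, and by \eqref{eRead} their limit is a function of $\omega$. As $\omega$ is measurable with respect to every $\mathcal F_k$, we conclude that
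\begin{equation}\label{eK}
K(g,\omega)=\lim_k\frac{\tau_k(\zeta_k(g^{-1}\omega))}{\tau_k(\zeta_k(\omega))}.
\end{equation}

A bounded $\mu$-harmonic function extends to a bounded harmonic function $f$ of the chain, by taking its expected value at the first visit to level $0$. Its limit along the path is $\lim_kf(z_k,k+1)$, which by \eqref{eRead} is a function of $\omega$. So $(\pG,\nu)$ is the Poisson boundary, and in particular $\RG$ is of type III.

Fix $j$ and put $t=2\pi/2^j$ and $r_k=\prod_{i=1}^kp_i/(2J_i)$. By Lemma~\ref{Cost}, $2^j$ divides $L_{k-1}$ for large $k$. By \eqref{eW}, Lemma~\ref{Decode} and the Borel--Cantelli lemma, almost surely the sequence $(\tau_k(z_k)/r_k)^{-it}$ changes by at most $ts_k$ at step $k$, for all large $k$. So it converges, and by \eqref{eRead} its limit is a function $b(\omega)$. Now \eqref{eK} gives \eqref{eCob}. Thus $2\pi/2^j\in T(\nu)$ for all $j$, and the only positive element of the ratio set is $1$.
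\end{proof}

\section{Types of harmonic measures}

Putting the preceding sections together, we obtain the classification. Say that $\lambda\in[0,1]$ occurs under a given condition if $\RG$ is of type III$_\lambda$ for some nonelementary hyperbolic group $\Gamma$ and some nondegenerate probability measure $\mu$ on $\Gamma$ satisfying the condition.

\begin{theorem}\label{Main}
Let $\lambda\in[0,1]$.
\begin{itemize}
\item[(1)] For finitely supported measures, and also for measures with superexponential tails, $\lambda$ occurs if and only if $\lambda=1$ or $\lambda$ is the reciprocal of a Perron number.
\item[(2)] For measures with an exponential moment, and also for measures with finite first moment, $\lambda$ occurs if and only if $\lambda>0$.
\item[(3)] For measures with $\sum_g\mu(g)\varphi(|g|)<\infty$, where $\varphi\ge0$ is any given nondecreasing function with $\varphi(t)/t\to0$, every $\lambda$ occurs. The value $\lambda=0$ occurs on every nonelementary hyperbolic group.
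\end{itemize}
The same statements hold if only symmetric measures are allowed.
\end{theorem}

\begin{proof}
Proposition~\ref{First} excludes $\lambda=0$ in (1) and (2), and Theorem~\ref{Nec} gives the remaining restriction in (1). By the same two results, the simple random walk on a closed hyperbolic surface group has type III$_1$. The other values are realized, by symmetric measures, in Theorem~\ref{Suf}, Proposition~\ref{Exp} and Theorem~\ref{Zero}.
\end{proof}

In the groups of Theorem~\ref{Suf}, a nontrivial element fixes at most two boundary points. So the boundary action is essentially free and $L^\infty(\pG,\nu)\rtimes\Gamma$ is a factor. Consequently the injective factor of type III$_\lambda$, $0<\lambda<1$, is the boundary crossed product of a finite range walk on a hyperbolic group exactly when $1/\lambda$ is a Perron number.

Our group depends on $\lambda$ and has torsion, and we have not settled the following finer problem.

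\begin{question}
Which Perron numbers arise from finite range random walks on a given virtually free group? Do all of them arise on free groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{a} A. Ancona, \emph{Positive harmonic functions and hyperbolicity}, Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem{ab} N. Avraham-Re'em and M. Bj\"orklund, \emph{On stationary actions of locally compact groups and their Radon--Nikodym cocycles}, arXiv:2604.09093.

\bibitem{b} L. Bowen, \emph{The type and stable type of the boundary of a Gromov hyperbolic group}, Geom. Dedicata 172 (2014), 363--386.

\bibitem{cw} A. Connes and E. J. Woods, \emph{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. 137 (1989), 225--243.

\bibitem{dgo} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

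\bibitem{gh} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{g} S. Gou\"ezel, \emph{Martin boundary of random walks with unbounded jumps in hyperbolic groups}, Ann. Probab. 43 (2015), 2374--2404.

\bibitem{gmm} S. Gou\"ezel, F. Math\'eus and F. Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. 211 (2018), 1201--1255.

\bibitem{ino} M. Izumi, S. Neshveyev and R. Okayasu, \emph{The ratio set of the harmonic measure of a random walk on a hyperbolic group}, Israel J. Math. 163 (2008), 285--316.

\bibitem{k1} V. A. Kaimanovich, \emph{The Poisson boundary of covering Markov operators}, Israel J. Math. 89 (1995), 77--134.

\bibitem{k2} V. A. Kaimanovich, \emph{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. 152 (2000), 659--692.

\bibitem{l} D. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984), 283--300.

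\bibitem{ms} J. Maher and A. Sisto, \emph{Random subgroups of acylindrically hyperbolic groups and random covering results}, Int. Math. Res. Not. (2019); arXiv:1701.00253.

\bibitem{mm} J. Mairesse and F. Math\'eus, \emph{Random walks on free products of cyclic groups}, J. London Math. Soc. 75 (2007), 47--66.

\bibitem{o} R. Okayasu, \emph{Type III factors arising from Cuntz--Krieger algebras}, Proc. Amer. Math. Soc. 131 (2003), 2145--2153.

\bibitem{rr} J. Ramagge and G. Robertson, \emph{Factors from trees}, Proc. Amer. Math. Soc. 125 (1997), 2051--2055.

\bibitem{s} K. Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Math. 1, Macmillan India, 1977.

\bibitem{w} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
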